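# Inverse iteration for the Monge–Ampère eigenvalue problem: a short proof by nonexpansiveness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le proved that the Abedin–Kitagawa scheme converges to a Monge–Ampère eigenfunction from every convex initial function with finite, nonzero Rayleigh quotient. We give a short proof of the full theorem, including its error estimate. The point is that the normalized inverse of the Monge–Ampère operator is nonexpansive in $L^{n+1}$. The proof uses no regularity theory, integration by parts, mixed measures or envelopes, and it does not assume uniqueness of the eigenfunction. The method also gives geometric convergence, with a ratio depending only on the dimension.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded convex domain. Write $\|\cdot\|$ for the norm of $L^{n+1}(\Omega)$. Unless indicated otherwise, integrals are over $\Omega$ with respect to Lebesgue measure.

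A convex function $u$ on $\Omega$ has the Monge–Ampère measure $Mu(B)=|\partial u(B)|$. When $0<\|u\|<\infty$, its Rayleigh quotient is
$$R(u)=\|u\|^{-(n+1)}\int |u|\,dMu .$$
Let $\mathbb K$ be the set of nonzero convex $u\in C(\overline\Omega)$ that vanish on $\partial\Omega$. Such functions are negative in $\Omega$. The *Monge–Ampère eigenvalue* is $\lambda=\inf_{\mathbb K}R$, and an *eigenfunction* is a function $w\in\mathbb K$ with $Mw=\lambda|w|^n\,dx$.

Abedin and Kitagawa [AK] introduced the scheme
$$Mu_{k+1}=R(u_k)\,|u_k|^n\,dx,\qquad u_{k+1}\in\mathbb K. \tag{1}$$

**Theorem 1** (Le [Le20, Theorem 1.4]). *Let $u_0\in C(\Omega)$ be a nonzero convex function with $0<R(u_0)<\infty$. Then the sequence (1) converges uniformly on $\overline\Omega$ to an eigenfunction $u_\infty$, and $R(u_k)\to\lambda$. Moreover, for every eigenfunction $w$ and all $k\ge j\ge1$,*
$$R(u_k)^{1/n}-\lambda^{1/n}\le\lambda^{1/n}\,\frac{\int(|u_{k+1}|-|u_k|)\,|w|^n}{\int|u_j|\,|w|^n}\le C(u_0,\Omega,n)\int|u_\infty-u_k|. \tag{2}$$

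Le states (2) with $j=3$. As in [Le20], the function $u_0$ may be unbounded and may change sign, and $\|u_0\|<\infty$ is part of the definition of $R(u_0)$.

### Previous proofs

The eigenvalue problem was solved on smooth uniformly convex domains by Lions [Li], and Tso [Ts] found the variational formula. Le [Le18] extended both results to all bounded convex domains. Abedin and Kitagawa proved that (1) converges when $u_0\in C(\overline\Omega)$ also satisfies $u_0\le0$ on $\partial\Omega$ and $Mu_0\ge dx$. Two approaches to more general initial data are known.

* Le [Le20] first shows that the iterates become strictly convex and $C^5$, using Caffarelli's localization and $C^{2,\alpha}$ theorems. He then applies the nonlinear integration by parts inequality of [Le18] to show that $\int|u_k||w|^n$ increases. The uniqueness theorem of [Le18] identifies the limit. This strategy is extended to an inexact scheme in [CLYY].

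* Lu and Zeriahi [LZ, Theorems 1.1 and 1.2] show that the energy increases along the complex analogue of (1). They use Cegrell's finite energy theory, prove uniqueness with plurisubharmonic envelopes, and reach the real equation through a logarithmic map. Their convergence theorem does not include (2). Le [Le26a] develops a real counterpart based on mixed Monge–Ampère measures, integration by parts and convex envelopes. Both papers allow singular measures in place of $dx$, which we do not consider.

### What is new

Let $S$ send $f\ge0$ to $|u|$, where $Mu=\lambda f^n\,dx$ and $u=0$ on $\partial\Omega$. The comparison principle and the inequalities of Minkowski and Hölder give
$$\|Sf-Sg\|\le\big\|S|f-g|\big\|\le\|f-g\|.$$
This estimate replaces the machinery above.

* Differentiating it at an eigenfunction gives Le's reverse Aleksandrov inequality, with no smoothness assumption.
* Its equality case gives uniqueness of the eigenfunction.
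* It turns convergence of a subsequence of $S^kf$ into convergence of the whole sequence.

The scheme (1) differs from $S^k|u_0|$ only by scalar factors, which are controlled by a telescoping product. The complete proof is Section 3.

The method also gives the following result, which to my knowledge is new. It is proved in Section 4 and is not needed for Theorem 1.

**Theorem 2.** *There is $q=q(n)\in(0,1)$ such that, in the setting of Theorem 1,*
$$\|u_k-u_\infty\|_{L^\infty(\Omega)}+|R(u_k)-\lambda|\le C(u_0,\Omega,n)\,q^k\qquad(k\ge1).$$

Several ingredients are known. The concavity of $\det^{1/n}$ is used for this problem in [Li] and [LZ]. Bounding the difference of two solutions by a third is a familiar device in stability estimates; see [CP]. Inequality (4) below is the Hölder computation of [AK, Lemma 3.1]. That the distance to a fixed point decreases along an orbit (Fejér monotonicity) is standard for nonexpansive maps.

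## 2. Background

We use three classical facts about the Monge–Ampère measure.

**(F1) Dirichlet problem and Aleksandrov's estimate** [Fi, Theorems 2.13 and 2.8]. For each finite Borel measure $\mu\ge0$ on $\Omega$, there is a unique $u\in\mathbb K\cup\{0\}$ with $Mu=\mu$. It satisfies $\|u\|_\infty^n\le C(n,\Omega)\,\mu(\Omega)$.

**(F2) Comparison principle** [Fi, Theorem 2.10]. If $u,v\in\mathbb K\cup\{0\}$ and $Mu\le Mv$, then $|u|\le|v|$.

**(F3) Minkowski's inequality.** If $u,v$ are convex, $Mu=f^n\,dx$ and $Mv=g^n\,dx$ with $f,g\ge0$, then $M(u+v)\ge(f+g)^n\,dx$.

To see (F3), recall that a convex function $u$ is twice differentiable almost everywhere, and that $\det D^2u$ is the density of the absolutely continuous part of $Mu$ (see [Mc, Section 4]). Now apply the matrix inequality $\det(A+B)^{1/n}\ge(\det A)^{1/n}+(\det B)^{1/n}$ to the two Hessians.

From the theory of the eigenvalue problem we use only existence.

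**(E)** We have $0<\lambda<\infty$, and an eigenfunction exists [Le18, Theorem 1.1].

This is also an input in [AK] and [Le20]. The appendix gives a short direct proof, so the paper can be read independently of [Le18].

## 3. Proof of Theorem 1

Let $P=\{f\in L^{n+1}(\Omega):f\ge0\}$. For $f\in P$, use (F1) to define
$$Sf=-u,\qquad\text{where } u\in\mathbb K\cup\{0\}\text{ and } Mu=\lambda f^n\,dx .$$
Thus $Sf$ is nonnegative, concave and continuous on $\overline\Omega$, and $Sf\ne0$ if $f\ne0$. We have $S(tf)=tSf$ for $t\ge0$. By (F1) and Hölder's inequality, $\|Sf\|_\infty\le C_0\|f\|$ with $C_0=C_0(n,\Omega)$. The nonzero fixed points of $S$ are exactly the negatives of the eigenfunctions.

**Lemma 3.** *Let $f,g\in P$.*

(a) *$|Sf-Sg|\le S|f-g|$.*

(b) *$\|Sf\|\le\|f\|$, with equality only if $Sf=f$.*

(c) *$\|Sf-Sg\|\le\|f-g\|$ and $\|Sf-Sg\|_\infty\le C_0\|f-g\|$.*

*Proof.* (a) For $h\in P$, the convex function $-(Sg+Sh)$ has Monge–Ampère measure at least $\lambda(g+h)^n\,dx$, by (F3). Hence (F2) gives
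$$f\le g+h\quad\Longrightarrow\quad Sf\le Sg+Sh. \tag{3}$$
Take $h=|f-g|$, and then exchange $f$ and $g$.

(b) We may assume $f\ne0$. By the definitions of $\lambda$ and $R$, and by Hölder's inequality,
$$\|Sf\|^{n+1}\le\frac{R(-Sf)}{\lambda}\,\|Sf\|^{n+1}=\int f^n\,Sf\le\|f\|^n\,\|Sf\|. \tag{4}$$
So $\|Sf\|\le\|f\|$. If the norms are equal, then equality holds in Hölder's inequality. In that case $Sf$ is a positive multiple of $f$ with the same norm, so $Sf=f$.

(c) Take norms in (a). ∎

Fix any eigenfunction $w$ and put $W=|w|$. Then $SW=W$, and $W>0$ in $\Omega$.

**Lemma 4.** *Let $f\in P$ be nonzero.*

(a) *$\int (Sf)\,W^n\ge\int f\,W^n$.*

(b) *If $Sf=f$, then $f$ is a multiple of $W$.*

(c) *The iterates $S^kf$ converge uniformly on $\overline\Omega$ to a nonzero fixed point of $S$.*

*Proof.* (a) Lemma 3(c), applied to $W$ and $tf$, gives
$$\int|W-tSf|^{n+1}\le\int|W-tf|^{n+1}\qquad(t\ge0),$$
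with equality at $t=0$. By dominated convergence, the derivatives of the two sides at $t=0$ are $-(n+1)\int (Sf)W^n$ and $-(n+1)\int fW^n$. Comparing them gives (a).

(b) Choose $c\geq 0$ so that $h=|f-cW|$ vanishes at some point of $\Omega$. By Lemma 3, $h\le Sh$ and $\|Sh\|\le\|h\|$. Therefore $h=Sh$, so $h$ is concave. A nonnegative concave function with an interior zero vanishes identically.

(c) Put $f_k=S^kf$. The norms $\|f_k\|$ decrease to some $\ell\geq 0$. For $k\ge1$, the $f_k$ are concave and $0\le f_k\le C_0\|f\|$. So a subsequence converges locally uniformly, and hence in $L^{n+1}$, to some $g\in P$. Since $S$ is continuous, $\|Sg\|=\ell=\|g\|$. Lemma 3(b) gives $Sg=g$.

By Lemma 3(c), the sequence $\|f_k-g\|$ is nonincreasing. It has a subsequence tending to $0$, so it tends to $0$. Consequently
$$\|f_{k+1}-g\|_\infty\le C_0\|f_k-g\|\to0 .$$
Finally, (a) gives $\int gW^n\ge\int fW^n>0$, so $g\ne0$. ∎

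*Proof of Theorem 1.* Put
$$f=|u_0|\in P,\qquad f_k=S^kf,\qquad g=\lim_{k\to\infty} f_k,\qquad a_k=\big(R(u_k)/\lambda\big)^{1/n}.$$
The scheme (1) reads $|u_{k+1}|=a_kS|u_k|$. It is well defined because $0<a_0<\infty$ and each later $u_k\in\mathbb K$ has finite Monge–Ampère mass. By homogeneity,
$$u_k=-A_kf_k,\qquad A_k=a_0a_1\cdots a_{k-1}\qquad(k\ge1).$$
Since $R$ is invariant under positive scalar multiples, $R(u_k)=R(-Sf_{k-1})$. So (4) gives
$$1\le a_k\le\frac{\|f_{k-1}\|}{\|f_k\|}\qquad(k\ge1). \tag{5}$$
The product of the upper bounds telescopes. Hence $(A_k)_{k\ge1}$ is nondecreasing and bounded by $a_0\|f\|/\|g\|$, and it has a limit $A\in(0,\infty)$. Therefore $u_k$ converges uniformly to the eigenfunction $u_\infty=-Ag$. Also $a_k=A_{k+1}/A_k\to1$, that is, $R(u_k)\to\lambda$.

To prove (2), let $m_k=\int|u_k|W^n>0$. Lemma 4(a) gives $m_{k+1}\ge a_km_k$. In particular, $(m_k)_{k\ge1}$ increases to $m_\infty=\int|u_\infty|W^n$. For $k\ge j\ge1$,
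$$a_k-1\le\frac{m_{k+1}-m_k}{m_k}\le\frac{m_{k+1}-m_k}{m_j}\le\frac{m_\infty-m_k}{m_1}\le\frac{\|W\|_\infty^n}{m_1}\int|u_\infty-u_k| .$$
Multiplying by $\lambda^{1/n}$ gives (2). The constant $\lambda^{1/n}\|W\|_\infty^n/m_1$ does not change when $w$ is rescaled. By Lemma 4(b), it therefore depends only on $u_0$, $\Omega$ and $n$. ∎

## 4. The geometric rate

We now prove Theorem 2, with
$$\delta=\tfrac14(4n)^{-n-1},\qquad q=(1-\delta)^{\frac1{2n(n+1)}}.$$

**Step 1.** *If $h\in P$ vanishes on a set $Z\subset\Omega$ with $|Z|\ge|\Omega|/2$, then $\|Sh\|\le q^2\|h\|$.*

Assume $h\ne0$, and let $V=Sh$ attain its maximum at $x_0$. By concavity, $V\ge V(x_0)/(4n)$ on the set $x_0+(1-\frac1{4n})(\Omega-x_0)$. This set has measure at least $\frac34|\Omega|$, so it meets $Z$ in measure at least $\frac14|\Omega|$. Thus $\int_ZV^{n+1}\ge\delta\|V\|^{n+1}$. As in (4),
$$\|V\|^{n+1}\le\int_{\Omega\setminus Z}h^nV\le(1-\delta)^{\frac1{n+1}}\|h\|^n\|V\|,$$
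which is the claim.

**Step 2.** For $\varphi,\psi\in P$, put $\Phi(\varphi,\psi)=\|(\varphi-\psi)_+\|\,\|(\psi-\varphi)_+\|$. By (3),
$$(S\varphi-S\psi)_+\le S\big((\varphi-\psi)_+\big),$$
and the same holds with $\varphi$ and $\psi$ exchanged. One of $(\varphi-\psi)_+$ and $(\psi-\varphi)_+$ vanishes on at least half of $\Omega$. Apply Step 1 to that one and Lemma 3(b) to the other. This gives
$$\Phi(S\varphi,S\psi)\le q^2\,\Phi(\varphi,\psi).$$

**Step 3.** Keep the notation of the proof of Theorem 1, and normalize $\|W\|=1$. For each $k$, the intermediate value theorem gives $c_k\ge0$ with
$$\|(f_k-c_kW)_+\|=\|(c_kW-f_k)_+\|=:\varepsilon_k .$$
Here $\varepsilon_k\le\|f_k\|\le\|f\|$ and $c_k\le\|f_k\|+\varepsilon_k\le2\|f\|$. Since $c_kW$ is fixed by $S$, Step 2 gives
$$\varepsilon_k^2=\Phi(f_k,c_kW)\le q^{2k}\,\Phi(f,c_kW)\le q^{2k}\|f\|\,c_k\le2q^{2k}\|f\|^2 .$$
The distance from $f_i$ to $c_kW$ is nonincreasing in $i$, so $\|g-c_kW\|\le\|f_k-c_kW\|\le2\varepsilon_k$. Hence
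$$\|f_k-g\|\le4\varepsilon_k\le6q^k\|f\| .$$

For $k\ge1$, Lemma 3(c) and (5) now give
$$\|f_k-g\|_\infty\le Cq^k,\qquad 1\le a_k\le\frac{A}{A_k}\le\frac{\|f_{k-1}\|}{\|g\|}\le1+Cq^k,$$
with $C=C(u_0,\Omega,n)$. Since $R(u_k)=\lambda a_k^n$ and $|u_k-u_\infty|\le A|f_k-g|+(A-A_k)g$, Theorem 2 follows. ∎

## Appendix. A direct proof of (E)

A reader willing to quote (E) may skip this appendix. Put $E(u)=\int|u|\,dMu$. We first show that
$$(n+1)\int|v|\,dMu\le E(v)+nE(u)\qquad\text{for } u,v\in\mathbb K\text{ with }E(u)<\infty. \tag{6}$$
This inequality is known. By scaling, it is equivalent to the Monge–Ampère Schwarz inequality of Verbitsky [V] and Huang [H]. We prove it with the Legendre transform, which is also used to study this energy in [Sa], [Le26b] and [Zh].

For $p\in\mathbb R^n$, let $u^*(p)=\max_{x\in\overline\Omega}\,(p\cdot x+|u(x)|)$. Every maximizer is a subgradient of the convex function $u^*$ at $p$. So for almost every $p$ there is a unique maximizer $x_u(p)=\nabla u^*(p)$. A point $x\in\Omega$ is a maximizer exactly when $p\in\partial u(x)$. Since $v=0$ on $\partial\Omega$, the definition of $Mu$ gives
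$$\int|v|\,dMu=\int_{\mathbb R^n}|v(x_u(p))|\,dp. \tag{7}$$
For fixed $p$, the function $t\mapsto(tu)^*(p)$ is Lipschitz on $[0,1]$. Where it is differentiable, its derivative is the value of $|u|$ at any maximizer. By Tonelli's theorem, (7) and $M(tu)=t^nMu$,
$$\int_{\mathbb R^n}(u^*-0^*)\,dp=\int_0^1\!\!\int_{\mathbb R^n}|u(x_{tu}(p))|\,dp\,dt=\frac{E(u)}{n+1}. \tag{8}$$
The same identity holds for $v$. Testing the maximum that defines $v^*(p)$ at $x_u(p)$ gives
$$u^*(p)+|v(x_u(p))|\le v^*(p)+|u(x_u(p))| .$$
Subtract $0^*(p)$ from both sides and integrate. By (7) and (8), the result is (6).

Now let $v\in\mathbb K$ with $\|v\|=1$, let $s>0$, and solve $Mu=s|v|^n\,dx$ with $u\in\mathbb K$. Hölder's inequality gives $E(u)\le s\|u\|$, so (6) yields
$$(n+1)s\le R(v)+ns\|u\|. \tag{9}$$
By (F1), $\|u\|\le C_1s^{1/n}$ with $C_1=C_1(n,\Omega)$. Taking $s=C_1^{-n}$ in (9) gives $R(v)\ge C_1^{-n}$. Thus $\lambda>0$, and also $\lambda\le R(u)<\infty$. The definition of $S$ and Lemma 3 use nothing more from (E), so they are now available.

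Take $v_j\in\mathbb K$ with $\|v_j\|=1$ and $R(v_j)\to\lambda$. By concavity, $|v_j|\ge\frac12\|v_j\|_\infty$ on a set of measure $2^{-n}|\Omega|$, so the $v_j$ are uniformly bounded. A subsequence of $|v_j|$ therefore converges in $L^{n+1}$ to some $f\in P$ with $\|f\|=1$. With $s=\lambda$, inequality (9) reads
$$(n+1)\lambda\le R(v_j)+n\lambda\,\big\|S|v_j|\big\|.$$
In the limit, $\|Sf\|\ge1$. Lemma 3(b) gives $Sf=f$, so $-f$ is an eigenfunction. ∎

Applied to a constant sequence, the last paragraph also shows that every minimizer of $R$ in $\mathbb K$ is an eigenfunction, which is [Le20, Theorem 1.8].
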